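# Signed Area and Triangulations of Cycles in Cayley Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Integrating one Lipschitz function against another around cycles gives a short, direct proof of Gilman's characterization of hyperbolic groups by triangulations.

## 1. Introduction

By work of Muller and Schupp [MS] and Dunwoody [Dun], a finitely generated group is virtually free exactly when the cycles in its Cayley diagram can be triangulated by chords of bounded length. Gilman [Gi1] discovered that allowing chords of length $n/6+K$ in cycles of length $n$ yields precisely the hyperbolic groups of Gromov [Gro]. He later used this result to describe hyperbolic groups by context-free languages [Gi2]. His proof rests on Gromov's gap theorem, which says that a group with a subquadratic isoperimetric inequality is hyperbolic. We give a proof that passes directly from short chords to thin triangles.

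Let $G$ be a group with a finite symmetric generating set $S$. We regard its Cayley diagram $\Gamma$ as a metric graph with edges of length $1$ and distance $d$. A *path* is a concatenation of finitely many geodesic segments, parametrized by arc length. A *cycle* of length $n\ge 0$ is a closed edge path $g_0,\dots,g_n=g_0$. We write $[x,y]$ for a geodesic from $x$ to $y$; when both points lie on a geodesic already chosen, we mean the subsegment between them. Logarithms have base $2$.

**Definition 1.** A *triangulation* of a cycle $g_0,\dots,g_n$ with $n\ge4$ is a division of a convex polygon with successive corners $1,\dots,n$ into triangles by noncrossing diagonals, called *chords*. The chord from $i$ to $j$ has *length* $d(g_i,g_j)$. Shorter cycles count as triangulated, with no chords. Let $\Delta(n)$ be the least $k\ge0$ for which every cycle of length at most $n$ has a triangulation with no chord longer than $k$.

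**Definition 2.** The *width* of a geodesic triangle in $\Gamma$ is the greatest distance from a point of any side to the union of the other two sides. The group $G$ is *hyperbolic* if these widths are bounded.

Hyperbolicity does not depend on $S$ [BH, Theorem III.H.1.9]. This standard fact, which gives the term "hyperbolic group" its meaning, is the only result on hyperbolicity that we assume.

**Definition 3.** For $1$-Lipschitz functions $f,h\colon\Gamma\to\mathbb R$ and a path $\gamma$ of length $\ell$, put
$$\int_\gamma f\,dh=\int_0^\ell f(\gamma(s))\,(h\circ\gamma)'(s)\,ds .$$
For real $t\ge 0$, let $A(t)$ be the supremum of these integrals over all such $f,h$ and all cycles $\gamma$ of length at most $t$.

For a closed path, the integral is the signed area enclosed by its image under the map $(h,f)\colon\Gamma\to\mathbb R^2$.

**Theorem A.** *If $\Gamma$ contains a geodesic triangle of width $r$, then $A(24r)\ge r^2$. In particular, $G$ is hyperbolic if $A(t)/t^2\to0$ as $t\to\infty$.*

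From this we deduce the main theorem of [Gi1].

**Theorem B** (Gilman [Gi1, Theorem B]). *Each of the following properties of a finitely generated group $G$ implies the other two.*

1. *There are a finite generating set and a constant $K$ with $\Delta(n)\le n/6+K$ for all $n\ge1$.*
2. *$G$ is hyperbolic.*
3. *Every finite generating set admits constants $Q,R$ with $\Delta(n)\le Q\log n+R$ for all $n\ge1$.*

The difficult implication is (1)$\Rightarrow$(2). Gilman constructs a finite presentation with Dehn function $O(n^{1.9})$ and quotes the gap theorem from [Ol] and [Pa]. The shortest earlier way we know to complete his argument takes two further theorems: Bowditch's passage from a subquadratic to a linear isoperimetric inequality [Bow], and the passage from a linear inequality to thin triangles [BH, Theorem III.H.2.9]. Another approach uses asymptotic cones [Dr].

Using $A$ in place of the Dehn function removes both theorems, and with them all presentations and van Kampen diagrams. A lower bound for the Dehn function must deal with every filling of a cycle, whereas a lower bound for $A$ takes one explicit integral. Moreover, $A$ is at most quadratic in every group, so a single cut along a chord shows that (1) makes it subquadratic.

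Several ingredients come from earlier work. The integral in Definition 3 describes a curve as a metric current in the sense of Ambrosio and Kirchheim [AK]. The closest predecessor of Theorem A that we know is due to Wenger [We, Theorem 5.4], who used the theory of currents to show that a geodesic space $X$ is hyperbolic if its loops have subquadratic filling area in $L^\infty(X)$. Lemma 2.1 is a quantitative form of Bonk's detour criterion [Bon]; see also [FS]. Its proof combines the familiar truncation of a triangle to a quadrilateral or hexagon with the extremal choice used to prove stability of quasigeodesics [BH, III.H.2.9 and III.H.1.7]. Cutting along a balanced chord is Gilman's idea. Our proof of (2)$\Rightarrow$(3) is a shortened version of his, with the standard estimate [BH, III.H.1.6] proved on the spot.

## 2. Proof of Theorem A

The integral $\int_\gamma f\,dh$ adds when paths are concatenated and changes sign when a path is reversed. Hence it is unaffected by deleting backtracks. After a change of starting point, such deletions turn any closed path into a cycle that is no longer. Thus *every* closed path of length at most $t$ has integral at most $A(t)$, even if it turns inside edges.

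Around a closed path $\int_\gamma dh=0$, so we may subtract a constant from $f$ to make $f(\gamma(0))=0$. If $\gamma$ has length at most $t$, then $|f|\le t$ on $\gamma$, while $|(h\circ\gamma)'|\le1$. Therefore
$$0\le A(t)\le t^2. \tag{2.1}$$

**Lemma 2.1.** *Suppose $\Gamma$ contains a geodesic triangle of width $r>0$. Then there is a closed path of length at most $24r$ consisting of a geodesic $[a,b]$ through a point $p$ and a return path that misses the open ball $B$ of radius $r$ about $p$.*

*Proof.* Name the corners $x,y,z$ so that some $p\in[x,y]$ is at distance $r$ from $[x,z]\cup[y,z]$. These two sides miss $B$. So does any geodesic of length at most $r$ that starts at distance at least $2r$ from $p$.

If $d(p,x)\le2r$, put $a=a'=x$. Otherwise take $a\in[x,p]$ at distance $2r$ from $p$, and take $a'\in[x,z]\cup[y,z]$ within $r$ of $a$. Choose $b\in[p,y]$ and $b'$ in the same way. Then $[a,a']$ and $[b,b']$ miss $B$, and $a',b'$ lie within $3r$ of $p$. The segments $[a',a]$, $[a,b]$, $[b,b']$ have total length at most $6r$. If one of $[x,z]$, $[y,z]$ contains both $a'$ and $b'$, join them along that side. This closes the path with total length at most $12r$.

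Otherwise $\{a',b'\}=\{u,v\}$ with $u\in[x,z]$ and $v\in[y,z]$. By the symmetry between $x$ and $y$, we may assume $d(z,u)\le d(z,v)$. For $q\in[x,p]$,
$$d(z,q)\ \ge\ d(z,x)-d(x,p)\ =\ d(z,u)+d(u,x)-d(x,p)\ \ge\ d(z,u)-3r .$$
Likewise $d(z,q)\ge d(z,v)-3r$ for $q\in[p,y]$. Hence
$$d(z,[x,y])\ge d(z,u)-3r. \tag{2.2}$$

If $d(u,z)\le5r$, put $c=c'=z$. If not, take $c\in[u,z]$ at distance $5r$ from $u$. By (2.2), $c$ is at least $2r$ from $[x,y]$. Since the triangle has width $r$, the point $c$ is within $r$ of some $c'\in[y,z]$. In either case the segments $[u,c]$, $[c,c']$, $[c',v]$ miss $B$ and close our path to a geodesic hexagon. The sides other than $[c',v]$ have total length at most $6r+5r+r=12r$, so the geodesic $[c',v]$ also has length at most $12r$. $\square$

*Proof of Theorem A.* We may assume $r>0$. Let $\gamma$ be the closed path of Lemma 2.1, and put
$$f(q)=\max\{0,\ r-d(p,q)\},\qquad h(q)=d(a,q).$$
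The function $f$ vanishes on the return path. The geodesic $[a,b]$ extends at least $r$ on each side of $p$, and $h$ increases along it at unit speed. Hence
$$A(24r)\ \ge\ \int_\gamma f\,dh\ =\ \int_{-r}^{r}(r-|s|)\,ds\ =\ r^2 .$$
If $A(t)/t^2\to0$, this inequality fails for all large $r$, so the widths of geodesic triangles are bounded. $\square$

## 3. Proof of Theorem B

**Lemma 3.1.** *Every triangulation of a cycle of length $n\ge4$ has a chord whose ends $i<j$ satisfy $n/3\le j-i\le2n/3$.*

*Proof.* Consider the chords and polygon sides whose ends $i<j$ satisfy $j-i\ge n/3$. The side from $1$ to $n$ is one of them. Choose one with $j-i$ least. As $j-i>1$, it belongs to a triangle whose third corner $k$ satisfies $i<k<j$. By minimality, $k-i$ and $j-k$ are less than $n/3$. So $1<j-i<2n/3\le n-1$, and the chosen segment is a chord of the required kind. $\square$

*Proof of Theorem B.* **(1)$\Rightarrow$(2).** Use the generating set in (1), and assume $K\ge0$. By (2.1),
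$$\lambda=\limsup_{t\to\infty}A(t)/t^2$$
lies in $[0,1]$. By Theorem A it is enough to show that $\lambda=0$. Fix $\mu>\lambda$, and choose $C\ge0$ with $A(t)\le\mu t^2+C$ for all $t\ge0$.

Let $\gamma$ be a cycle of length $n\ge4$. By (1) and Lemma 3.1, $\gamma$ splits into two arcs of lengths $m$ and $n-m$, with $n/3\le m\le2n/3$, whose common endpoints are joined by a geodesic of length at most $n/6+K$. Close both arcs with this geodesic. The two resulting cycles traverse it in opposite directions, so their integrals add up to the integral around $\gamma$. Thus, for all $1$-Lipschitz $f$ and $h$,
$$
\begin{aligned}
\int_\gamma f\,dh&\le\mu\bigl[(m+n/6+K)^2+(n-m+n/6+K)^2\bigr]+2C\\
&\le\mu\bigl[(n/2+K)^2+(5n/6+K)^2\bigr]+2C,
\end{aligned}
$$
where the second inequality follows from convexity in $m$. The last expression increases with $n$, and $A(3)\le 9$. Hence, for all $t\ge0$,
$$A(t)\le\mu\bigl[(t/2+K)^2+(5t/6+K)^2\bigr]+2C+9 .$$
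Dividing by $t^2$ and letting $t\to\infty$ gives
$$\lambda\le\Bigl(\frac14+\frac{25}{36}\Bigr)\mu=\frac{17}{18}\,\mu .$$
This holds for every $\mu>\lambda$, so $\lambda=0$.

**(2)$\Rightarrow$(3).** Fix any finite generating set, and let $\delta$ bound the widths of geodesic triangles. If an edge path has length at most $2^m$, then each point of a geodesic joining its ends is within $\delta m+1$ of a vertex of the path. This is clear for $m=0$. For $m>0$, split the path into two edge paths of length at most $2^{m-1}$. The given point is within $\delta$ of a geodesic joining the ends of one of them, and induction applies.

Now let $g_0,\dots,g_n$ be a cycle with $n\ge4$, and put $D=\delta\lceil\log n\rceil+1$. Call a pair $(i,j)$ with $1\le i<j\le n$ *short* if $d(g_i,g_j)\le2D+1$. We claim that for each short pair with $j-i\ge2$ there is a $k$ with $i<k<j$ for which $(i,k)$ and $(k,j)$ are both short.

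If $d(g_i,g_j)\le2D$, take $k=i+1$. Otherwise the distance from the midpoint of $[g_i,g_j]$ to each end is greater than $D$ and at most $D+\frac12$. Some $g_k$ with $i\le k\le j$ lies within $D$ of this midpoint. Then $k\ne i,j$, and $g_k$ is within $2D+\frac12$ of both ends. This proves the claim.

Start with the short pair $(1,n)$ and apply the claim repeatedly, each time drawing the triangle with corners $i,k,j$. The result is a triangulation in which all chords join short pairs. Since $D$ is nondecreasing in $n$, and $\Delta(n)=0$ for $n\le3$, we obtain for all $n\ge1$
$$\Delta(n)\le2\delta\lceil\log n\rceil+3\le2\delta\log n+2\delta+3 .$$

**(3)$\Rightarrow$(1).** The function $Q\log n+R-n/6$ is bounded above for $n\ge1$. $\square$
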